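\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of small scale creation for SQG]{A short proof of small scale creation for the SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of He and Kiselev that the SQG and modified SQG equations on the torus have solutions whose second derivatives grow at least exponentially or blow up in finite time. The initial data are explicit and real analytic.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The surface quasi-geostrophic (SQG) equation describes the transport of temperature along the boundary of a rapidly rotating stratified fluid \cite{Held}. Its mathematical study began with Constantin, Majda and Tabak \cite{CMT}, who put it forward as a two-dimensional model of vortex stretching. It is the case $\alpha=1/2$ of the modified SQG equations
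\begin{equation}\label{msqg}
\partial_t\omega+(u\cdot\nabla)\omega=0,\qquad u=(-\partial_2\psi,\partial_1\psi),\qquad \psi=(-\Delta)^{-1+\alpha}\omega,
\end{equation}
which reduce to the 2D Euler equation at $\alpha=0$. We consider $0<\alpha<1$ and work on $\mathbb T^2=[-\pi,\pi)^2$. We take for granted the classical local theory (see \cite{CMT,CCCGW}): smooth mean zero data $\omega_0$ generate a unique smooth solution on a maximal interval $[0,T_*)$, and if $T_*<\infty$, then some Sobolev norm of the solution is unbounded on this interval.

Growth of derivatives is best understood for the Euler equation. Kiselev and \v Sver\'ak \cite{KS} obtained double exponential growth of the vorticity gradient in a disk. For smooth solutions on the torus, Denisov \cite{Den} proved superlinear growth of the gradient, and Zlato\v s \cite{Zla} proved exponential growth of the Hessian. An account of later work can be found in \cite{CZ}. For the SQG equation, Kiselev and Nazarov \cite{KN} found growth over finite time intervals. The first infinite time result is due to He and Kiselev \cite{HK}, and it covers all $0<\alpha<1$.

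The purpose of this note is to give a simpler proof of their theorem, in the following explicit form.

\begin{theorem}\label{mainthm}
Let $0<\alpha<1$ and $\gamma>0$. If $A$ is sufficiently large, depending on $\alpha$ and $\gamma$, then the solution of \eqref{msqg} on $\mathbb T^2$ with initial data
\begin{equation}\label{data}
\omega_0(x)=\tanh\left(A\sin^3x_1\,\sin x_2\right)
\end{equation}
satisfies
\begin{equation}\label{mainest}
\sup_{t\le T}\|\nabla^2\omega(\cdot,t)\|_{L^\infty}\ge e^{\gamma T}\qquad\text{for all } T>0.
\end{equation}
\end{theorem}

\noindent{\it Remark.} As in \cite{HK}, finite time blow up is not excluded. For $T\ge T_*$ the supremum is taken over $t<T_*$, and it is infinite by the standard continuation criterion recalled in Remark~\ref{cont}. So the content of the theorem is the case $T<T_*$.

\smallskip

The scenario is the one used in \cite{Zla,HK}. The solution is odd in both variables and resembles the Bahouri--Chemin cross \cite{BC}. The use of incompressibility and a non-integrable kernel to keep the flow strongly hyperbolic at the origin is an idea of \cite{KS}. The degenerate profile $\sin^3x_1\sin x_2$ comes from \cite{Zla}, as does the plan of following one particle across a small box in which a bound on derivatives of $\omega$ controls the flow.

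We depart from these works in two places. In \cite{HK} the Biot--Savart integral is divided into near, medium and far fields, and the main effort goes into estimating the first and comparing the two velocity components in the second. Here there is no such decomposition. Both $-u_1/x_1$ and $u_2/x_2$ are averages of the single function $\partial_1\partial_2\psi$, so they nearly agree for small $x$ just because this function is H\"older continuous. Secondly, we choose the box and the particle in terms of the solution on the whole interval $[0,T]$. The particle then stays in the box until time $T$, and there are no cases to distinguish.

\section{Key estimates}\label{keyest}

Let $\omega$ be the solution with data \eqref{data}, $A>0$, extended periodically to the plane. All times are less than $T_*$, and the constants $C$, $C_1$, $C_2$ depend only on $\alpha$. By uniqueness, $\omega$ stays odd in $x_1$ and in $x_2$. The same is then true of $\psi$, so $u_j=0$ on the lines $x_j\in\pi\mathbb Z$. Hence the flow map $\Phi_t$ of $u$ preserves these lines and the square $Q=(0,\pi)^2$. Since $\omega(\cdot,t)=\omega_0\circ\Phi_t^{-1}$ and $\Phi_t$ preserves area,
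\begin{equation}\label{cons}
|\omega|\le1,\qquad \omega\ge0\ \text{ in } Q,\qquad \int_Q(1-\omega)\,dy=\int_Q(1-\omega_0)\,dy.
\end{equation}

The flow near the origin is governed by the quantity
\[
\lambda(t)=\int_{(0,\infty)^2}K(y)\,\omega(y,t)\,dy,\qquad
K(y)=\frac{4^\alpha\,\Gamma(2+\alpha)}{\pi\,\Gamma(1-\alpha)}\cdot\frac{y_1y_2}{|y|^{4+2\alpha}}.
\]
The first lemma says that $u$ is close to the linear field $4\lambda(t)(-x_1,x_2)$. It is a Schauder estimate of a classical kind, and we prove it directly.

\begin{lemma}\label{linear}
If $r>0$ and $x\in(0,r]^2$, then for $j=1,2$
\begin{equation}\label{linest}
\left|(-1)^j\frac{u_j(x,t)}{x_j}-4\lambda(t)\right|\le C_1r^{1-\alpha}\|\nabla^2\omega(\cdot,t)\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
We omit $t$ and set $b=\partial_1\partial_2\psi=-\partial_1u_1=\partial_2u_2$. As $u_j$ vanishes when $x_j=0$, the ratio $(-1)^ju_j/x_j$ is the average of $b$ over a segment in $[0,r]^2$. So it suffices to bound $|b-4\lambda|$ on this square.

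For $y\in(0,\infty)^2$ let
\[
D_y\omega(x)=\sum_{\epsilon_1,\epsilon_2=\pm1}\epsilon_1\epsilon_2\,\omega(x_1+\epsilon_1y_1,\,x_2+\epsilon_2y_2).
\]
This is the integral of $\partial_1\partial_2\omega$ over a rectangle of area $4y_1y_2$, so
\begin{equation}\label{rect}
|D_y\omega(x)|\le2|y|^2\|\nabla^2\omega\|_{L^\infty}.
\end{equation}
Let $g_s(y)=(4\pi s)^{-1}e^{-|y|^2/4s}$ be the heat kernel of the plane. Comparing Fourier coefficients gives the usual formula $\psi=\Gamma(1-\alpha)^{-1}\int_0^\infty s^{-\alpha}\,g_s*\omega\,ds$. The function $\partial_1\partial_2g_s=y_1y_2g_s/(4s^2)$ is odd in each variable, and therefore
\[
b(x)=\frac1{\Gamma(1-\alpha)}\int_0^\infty\!\!\int_{(0,\infty)^2}\frac{y_1y_2\,e^{-|y|^2/4s}}{16\pi s^{3+\alpha}}\,D_y\omega(x)\,dy\,ds
=\int_{(0,\infty)^2}K(y)\,D_y\omega(x)\,dy.
\]
The integrals converge absolutely, by \eqref{rect} for small $y$ and by $|D_y\omega|\le4$ for large $y$. Oddness gives $D_y\omega(0)=4\omega(y)$, so $b(0)=4\lambda$.

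Since $\nabla\omega$ is periodic and vanishes at the origin, $\|\nabla\omega\|_{L^\infty}\le C\|\nabla^2\omega\|_{L^\infty}$. Thus $|D_y\omega(x)-D_y\omega(0)|\le Cr\|\nabla^2\omega\|_{L^\infty}$ for $x\in[0,r]^2$. Together with \eqref{rect}, this yields in polar coordinates
\[
|b(x)-b(0)|\le C\|\nabla^2\omega\|_{L^\infty}\int_0^\infty\frac{\min(\rho^2,r)}{\rho^{1+2\alpha}}\,d\rho=C_1r^{1-\alpha}\|\nabla^2\omega\|_{L^\infty}.\qedhere
\]
\end{proof}

The second lemma shows that the linear field is strong at all times.

\begin{lemma}\label{strain}
We have $\inf_{t<T_*}\lambda(t)\to\infty$ as $A\to\infty$.
\end{lemma}

\begin{proof}
The kernel $K$ is positive and homogeneous of degree $-2-2\alpha$. Its integral over $Q$ is therefore infinite, while its integral $C_2$ over $(0,\infty)^2\setminus Q$ is finite. By \eqref{cons}, for every $N>0$ and every $t$,
\[
\lambda(t)\ge\int_Q\min(K,N)\,\omega\,dy-C_2\ge\int_Q\min(K,N)\,dy-N\int_Q(1-\omega_0)\,dy-C_2.
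\]
The first term on the right is as large as we wish if $N$ is large. For fixed $N$ the second term tends to zero as $A\to\infty$, by dominated convergence.
\end{proof}

\section{Construction}\label{main}

The cube in \eqref{data} makes the solution flat along the vertical axis, as in \cite{Zla}. We use this through the following two bounds.

\begin{lemma}\label{degen}
If $A\ge16$ and $x\in[0,1]^2$, then
\[
\omega_0(x)\ge\tfrac12x_1^3x_2,\qquad \omega(x,t)\le\tfrac12x_1^2\,\|\nabla^2\omega(\cdot,t)\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\sin z\ge z/2$ and $\tanh z\ge z/2$ on $[0,1]$. Next, $\omega_0$ and $\nabla\omega_0$ vanish on the invariant line $x_1=0$. By the chain rule, so do $\omega=\omega_0\circ\Phi_t^{-1}$ and $\nabla\omega$. Taylor's formula in $x_1$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $p=1+\frac2{1-\alpha}$. By Lemma~\ref{strain}, for all sufficiently large $A\ge16$ we have
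\begin{equation}\label{choice}
\lambda(t)\ge\max(C_1,p\gamma)\qquad\text{for all } t<T_*.
\end{equation}
Fix $0<T<T_*$ and define
\[
M=\sup_{t\le T}\|\nabla^2\omega(\cdot,t)\|_{L^\infty},\qquad r=M^{-\frac1{1-\alpha}},\qquad E(t)=\exp\int_0^t\lambda(s)\,ds.
\]
Lemma~\ref{degen} with $x=(1,1)$ and $t=0$ shows that $M\ge1$, so $r\le1$. For this $r$ and $t\le T$, the right side of \eqref{linest} is at most $C_1\le\lambda(t)$. Hence
\begin{equation}\label{box}
u_1(x,t)\le-3\lambda(t)x_1,\qquad u_2(x,t)\le5\lambda(t)x_2\qquad\text{for } x\in(0,r]^2,\ t\le T.
\end{equation}

Let $X(t)$ be the trajectory starting from $X(0)=\left(r,\,rE(T)^{-5}\right)$. As long as it stays in $(0,r]^2$ and $t\le T$, \eqref{box} gives
\[
X_1(t)\le rE(t)^{-3},\qquad X_2(t)\le rE(t)^5E(T)^{-5}.
\]
The trajectory never meets the axes, which are invariant. It cannot leave the box through the side $x_1=r$, where $u_1<0$. By the second bound it cannot reach the side $x_2=r$ before time $T$. So both bounds hold up to $t=T$. Since $\omega$ is constant along $X$, Lemma~\ref{degen} gives
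\[
\tfrac12r^4E(T)^{-5}\le\omega_0(X(0))=\omega(X(T),T)\le\tfrac12Mr^2E(T)^{-6}.
\]
This means that $E(T)\le Mr^{-2}=M^p$. But $E(T)\ge e^{p\gamma T}$ by \eqref{choice}, and so $M\ge e^{\gamma T}$.
\end{proof}

We close with two statements that are made in \cite{HK} without proof.

\begin{remark}\label{holder}
The $C^{1,\sigma}$ norm also grows exponentially whenever $\max(0,2\alpha-1)<\sigma<1$. Indeed, let $M=\sup_{t\le T}\|\omega(\cdot,t)\|_{C^{1,\sigma}}\ge1$, and allow constants to depend on $\sigma$. In place of \eqref{rect} we have $|D_y\omega|\le CM|y|^{1+\sigma}$. The right side of \eqref{linest} then becomes $C_1Mr^\kappa$ with $\kappa=1-\frac{2\alpha}{1+\sigma}>0$. Take $r=M^{-1/\kappa}$, and $A$ so large that $\sigma\lambda\ge C_1$. Then \eqref{box} holds with $4-\sigma$ and $4+\sigma$ in place of $3$ and $5$. Starting from $(r,rE(T)^{-4-\sigma})$ and using $\omega\le Mx_1^{1+\sigma}$, we arrive at
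\[
E(T)^{\sigma(2-\sigma)}\le2M^{1+(3-\sigma)/\kappa}.
\]
\end{remark}

\begin{remark}\label{cont}
If $T_*<\infty$, then $\|\nabla^2\omega\|_{L^\infty}$ is unbounded on $[0,T_*)$. This follows from the usual energy estimate, with the cancellation found in \cite{CCCGW}. The operator $(-\Delta)^{-1+\alpha}$ is convolution on $\mathbb T^2$ with an even integrable kernel $G$ satisfying $|\nabla G(z)|\le C|z|^{-1-2\alpha}$, where $|z|$ is the distance to $0$ on the torus \cite[Chapter VII, \S2]{SW}. Let $f=\partial^\mu\omega$ with $|\mu|=m\ge2$, apply $\partial^\mu$ to \eqref{msqg}, and integrate against $f$. The term $u\cdot\nabla f$ contributes zero. By symmetrization, the term $\partial^\mu u\cdot\nabla\omega$ contributes
\[
\frac12\iint\nabla^\perp G(x-y)\cdot\big(\nabla\omega(x)-\nabla\omega(y)\big)f(x)f(y)\,dx\,dy,
\]
where $\nabla^\perp=(-\partial_2,\partial_1)$. This is at most $C\|\nabla^2\omega\|_{L^\infty}\|f\|_{L^2}^2$ in absolute value, as $|z|^{-2\alpha}$ is integrable. The remaining terms have the form $\partial^\nu v\,\partial^{\nu'}w$ with $|\nu|+|\nu'|=m-2$, where $v$ is an entry of $G*\nabla^2\omega$ and $w$ is an entry of $\nabla^2\omega$. Moser's inequality \cite[Chapter 13, \S3]{Tay} bounds their $L^2$ norms by
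\[
C_m\big(\|v\|_{L^\infty}\|w\|_{H^{m-2}}+\|w\|_{L^\infty}\|v\|_{H^{m-2}}\big)\le C_m'\|\nabla^2\omega\|_{L^\infty}\|\omega\|_{H^m}.
\]
By Gronwall's inequality, all Sobolev norms stay bounded on any finite time interval on which $\|\nabla^2\omega\|_{L^\infty}$ is bounded.
\end{remark}

\end{document}
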